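\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Edited $4\Theta$-embeddings of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}. Primary: 14K25, 14H40, 14H42}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\DeclareMathOperator{\abel}{abel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ev}{ev}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Theorem}[subsubsection]{Theorem}
\newtheorem{Corollary}[subsubsection]{Corollary}
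\newtheorem{Proposition}[subsubsection]{Proposition}
\begin{document}

\begin{abstract}
Anderson proved that the $4^g$ half-characteristic theta functions still embed a complex Jacobian after one discards those vanishing to order at least two at the origin. We prove this for every principally polarized abelian variety over every algebraically closed field, with a suitable definition in characteristic $2$. It is a special case of a necessary and sufficient condition for an edited system to be very ample. We also identify, in all characteristics, the linear system arising from Anderson's elementary construction of Jacobians, which answers the question he left open. Finally, in characteristic $0$ we show that at least $3^g+g3^{g-1}$ theta functions survive the editing, with equality exactly for products of elliptic curves.
\end{abstract}
\maketitle

\section{Introduction}

This paper starts from the embedding theorem of \cite{A04}, so we first recall that theorem and its origin. Let $(A,\Theta)$ be a complex principally polarized abelian variety of dimension $g>0$, and let $\theta_\mu$, for $\mu\in M=A[2]$, be its half-characteristic theta functions. The functions $\theta_\mu(2t)$ form a basis of the sections of $4\Theta$. Let $M_{\leq\ell}$ be the set of $\mu$ for which $\theta_\mu$ vanishes to order at most $\ell$ at the origin. Anderson calls
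$$\{\theta_\mu(2t)\mid\mu\in M_{\leq1}\}$$
the {\em edited} $4\Theta$ linear system, and he proves that it embeds $A$ if $A$ is a Jacobian.

The system arose from the construction of Jacobians in \cite{A02}. Take a smooth projective curve $X$ of genus $g$ over an algebraically closed field, an integer $n\geq g+2$, and a line bundle $\EE$ of degree $n+g-1$. For a line bundle $\TT$ of degree $0$, let $\uu$ and $\vv$ be bases of $H^0(\TT^{-1}\otimes\EE)$ and $H^0(\TT\otimes\EE)$. For $(P_0,\dots,P_{n+1})\in X^{n+2}$, write $[\vv]_{i,j}$ for the determinant with rows $\vv(P_\ell)$, $\ell\neq i,j$. The {\em abeliant} of $\TT$ is the matrix
$$\abel(\TT)_{ij}=[\vv]_{0,i}\,[\uu]_{i,n+1}\,[\vv]_{j,n+1}\,[\uu]_{0,j}\qquad(1\leq i,j\leq n),$$
taken up to a scalar. The map $\TT\mapsto\abel(\TT)$ is injective by \cite{A02}. Over $\CC$, it is shown in \cite{A04} to be the map given by the edited system. The case of positive characteristic is left open there.

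We address three questions.
\begin{quote}
For which abelian varieties, and for which ways of editing, does one get an embedding? What linear system does the abeliant define in positive characteristic? How many theta functions can the editing remove?
\end{quote}

For the first question, let $(A,\Theta)$ be defined over any algebraically closed field, and let $Z\subset A$ be a nonempty closed subscheme. We edit {\em along $Z$} by discarding the $\mu$ for which $\theta_\mu$ vanishes identically on $Z$. In characteristic $2$ this must be read in terms of ideals on the nonreduced scheme $M$. We prove (Theorem~\ref{Theorem:Main}) that the resulting system is very ample if and only if no projection of $Z$ to an indecomposable factor of $(A,\Theta)$ is a single reduced $2$-torsion point. When $Z$ is the first-order neighborhood of the origin, this gives Anderson's theorem with no hypothesis on $(A,\Theta)$ or on the characteristic. Other choices of $Z$ give smaller systems, even for complex Jacobians. For example, if $(A,\Theta)$ is indecomposable, one may also discard every odd theta function whose gradient at the origin lies in a given hyperplane.

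For the second question, let $I$ be the ideal of the scheme of theta characteristics with $h^0\geq2$ inside the scheme of all theta characteristics. We prove (Theorem~\ref{Theorem:Abeliant}) that the abeliant is always a closed immersion, and that its linear system is the one attached to $I^2$. Outside characteristic $2$ this is the edited system. In characteristic $2$ it can be different.

For the third question, we prove in characteristic $0$ that
$$\#M_{\leq1}\geq3^g+g3^{g-1},$$
with equality exactly for polarized products of elliptic curves. This is the case $q=2$ of a sharp bound on the number of $q$-torsion points at which a theta divisor is singular (Theorem~\ref{Theorem:Count}). The closest earlier results are the sharp bound $\#M_{\leq0}\geq3^g$ of \cite{PS} and its extension to $q$-torsion in \cite{Pareschi}. These count the torsion points on $\Theta$, whether singular or not. We have not been able to prove our bound in positive characteristic.

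There are two main difficulties. The first is that in characteristic $2$ there are too few functions $\theta_\mu$ to form a basis. In \S\ref{section:Toolkit} we therefore prove a form of Riemann's quartic identity in which the sum over $\mu$ is replaced by a linear form on the coordinate ring of $M$. In \S\ref{section:Embedding} we combine it with Anderson's generating function, freed from the curve. The second difficulty is to bound from below the rank of a map built from the first derivatives of $\theta$. In \S\ref{section:Size} we do this by treating several translates of $\Theta$ at once and using the closedness of logarithmic forms.

\section{A theta function toolkit in any characteristic}\label{section:Toolkit}

\subsection{Generalities}

\subsubsection{The setting}\label{subsubsection:Setting}
Fix an algebraically closed field $k$ and a principally polarized abelian variety $(A,\Theta)$ of dimension $g>0$ over $k$, with $\Theta$ symmetric. Put $\LL=\OO_A(\Theta)$, let $\theta$ be a section with divisor $\Theta$, and let $T$ be the space of invariant vector fields. We identify $A$ with its dual by the polarization.

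For an $S$-valued point $x$ of $A$, let $\Theta_x\subset A\times S$ be the divisor $\theta(u+x)=0$ in the variable $u$. Since the polarization is principal, $\Theta_x=\Theta_y$ implies $x=y$. In particular, writing $h$ for local equations of $\Theta$, we have:
\begin{equation}\label{equation:NoField}
\mbox{if $\partial\in T$ and $\partial h$ vanishes identically on $\Theta$, then $\partial=0$.}
\end{equation}
If $\ell_1,\ell_2,\dots$ are integral linear forms, viewed as maps $A^r\to A$, then by the theorem of the cube the isomorphism class of $\bigotimes\ell_i^*\LL$ depends only on the quadratic form $\sum\ell_i^2$.

\begin{Lemma}\label{Lemma:Decomposition}
The pair $(A,\Theta)$ is a product of principally polarized abelian varieties $(A_i,\Theta_i)$ with each $\Theta_i$ a prime divisor. (This is well known. We call the $A_i$ the {\em indecomposable factors}.)
\end{Lemma}
\proof Suppose that $\Theta=D_1+D_2$ with $D_1,D_2$ effective and nonzero. Let $B_j$ be the largest abelian subvariety stabilizing $D_j$. The pairs $(x,y)$ with $(D_1)_x+(D_2)_y\sim\Theta$ form a subgroup of $A^2$ of dimension at least $g$. Since $h^0(\LL)=1$, these linear equivalences are equalities, so the reduced identity component of the subgroup lies in $B_1\times B_2$. The scheme $B_1\cap B_2$ stabilizes $\Theta$ and hence is trivial. Thus $A=B_1\times B_2$, with $D_1$ pulled back from $B_2$ and $D_2$ from $B_1$. Both divisors are principal polarizations by the K\"unneth formula. Now use induction. \qed

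\subsubsection{Spans}
The {\em span in $U$} of a tensor $s\in U\otimes U'$ is the smallest subspace $U_0\subset U$ with $s\in U_0\otimes U'$. The tensor is {\em nondegenerate} if its spans are $U$ and $U'$.

We apply this to a section $s$ of a line bundle $\MM\boxtimes\NN$ on $A\times Q$. Its span in $H^0(\MM)$ is unchanged by a faithfully flat base change of $Q$. If $Q$ is reduced, the span is generated by the sections $s(\cdot,x)$ with $x\in Q(k)$. If the span has no base points, then $t\mapsto[s(t,\cdot)]$ is the morphism defined by the span, followed by a linear embedding.

\begin{Lemma}\label{Lemma:Isogeny}
Let $\phi:B\to C$ be an isogeny. Let $\NN$ be a line bundle giving a principal polarization of $C$, with nonzero section $\nu$. Let $K\subset C\cong\hat C$ be the scheme-theoretic kernel of $\hat\phi$. Then the section $\nu(\phi(z)+\kappa)$ on $B\times K$ defines an element of $H^0(\phi^*\NN)\otimes\OO(K)$, unique up to a unit of $\OO(K)$, and this element is nondegenerate.
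\end{Lemma}
\proof Line bundles on $K$ are trivial. Hence $\nu(c+\kappa)$ is a section of $\NN\otimes\PP_K$, where $\PP_K$ is the restriction of the Poincar\'e bundle to $C\times K$. The pull-back of $\PP_K$ to $B\times K$ has a trivialization, unique up to a unit of $\OO(K)$. This gives the first claim.

Let $p:C\times K\to C$ be the projection. The Fourier--Mukai transform exchanges $\hat\phi^*$ and $\phi_*$ \cite[(3.4)]{Mukai}. Applied to the skyscraper sheaf at the origin, this gives an isomorphism $p_*\PP_K\cong\phi_*\OO_B$. By adjunction it comes from a map
$$\phi^*p_*\PP_K=\OO_B\otimes\OO(K)\to\OO_B,$$
that is, from a linear form $\sigma$ on $\OO(K)$. Tensor with $\NN$ and take global sections. By base change, $H^0(\NN\otimes\PP_K)$ is the free $\OO(K)$-module generated by $\nu(c+\kappa)$. It follows that
$$\OO(K)\to H^0(\phi^*\NN),\qquad r\mapsto\sigma\big(r\,\nu(\phi(z)+\kappa)\big)$$
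is bijective, and this implies nondegeneracy. \qed

\subsection{The quartic identity}

\subsubsection{Notation}
Let $M=A[2]$ be the scheme-theoretic kernel of multiplication by $2$. Put
$$R=\OO(M),\qquad V=H^0(A,\LL^4).$$
Both spaces have dimension $4^g$. Since $2^*\LL\cong\LL^4$, Lemma~\ref{Lemma:Isogeny} provides a nondegenerate tensor
$$\vartheta(t)=\theta(2t+\mu)\in V\otimes R,$$
which we fix. We also put
\begin{multline*}
\Pi(t,u,a,b)=\theta(t+u+a+b)\,\theta(t-u+a-b)\\
\cdot\theta(t+u-a-b)\,\theta(t-u-a+b).
\end{multline*}
By \S\ref{subsubsection:Setting} this is an element of $V^{\otimes4}$.

\begin{Proposition}\label{Proposition:Riemann}
There is a linear form $\tau$ on $R$ such that
$$\Pi(t,u,a,b)=\tau\big(\vartheta(t)\vartheta(u)\vartheta(a)\vartheta(b)\big),$$
and the map $\iota:R\to V$ given by $\iota(r)=\tau(r\,\vartheta(t))$ is bijective. (Outside characteristic $2$ this is Riemann's quartic identity, cf.\ \cite{Mumford}, \cite{A04}.)
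\end{Proposition}
\proof Factor multiplication by $2$ on $A^4$ as $\phi\circ\psi$, where
\begin{align*}
\psi(t,u,a,b)&=(2t,\;t+u+a+b,\;2a,\;2b),\\
\phi(x,s,y,z)&=(x,\;2s-x-y-z,\;y,\;z).
\end{align*}
Then $\Pi=\psi^*\Pi_0$ with
$$\Pi_0=\theta(s)\,\theta(x-s+y)\,\theta(s-y-z)\,\theta(x-s+z).$$
Comparing quadratic forms shows that $\Pi_0$ is a section of $\phi^*\LL^{\boxtimes4}$. The dual of $\phi$ is given by the transposed matrix, so its kernel is the diagonal copy of $M$ in $A^4$. By Lemma~\ref{Lemma:Isogeny}, $\Pi_0$ is obtained by applying a linear form on $R$ to
$$\theta(x+\mu)\,\theta(2s-x-y-z+\mu)\,\theta(y+\mu)\,\theta(z+\mu).$$
The pull-back of this product by $\psi$ is $\vartheta(t)\vartheta(u)\vartheta(a)\vartheta(b)$, up to a unit of $R$. Absorbing the unit into the linear form gives $\tau$.

The identity shows that $\iota(R)$ contains the span of $\Pi$ in the first factor $V$. That span contains every product $\prod_{i=1}^4\theta(t+c_i)$ with $\sum c_i=0$. Now, for ample line bundles $\MM$ and $\NN$ on $A$, the space $H^0(\MM\otimes\NN)$ is spanned by the products $H^0(\MM\otimes\alpha)\cdot H^0(\NN\otimes\alpha^{-1})$ with $\alpha\in\mathrm{Pic}^0A$. This is a lemma of Mumford, valid in all characteristics; see \cite[Thm.~2.5]{PP}. Applying it three times shows that the products above span $V$. So $\iota$ is surjective, and hence bijective. \qed

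\subsubsection{Edited systems}\label{subsubsection:Edited}
For an ideal $I\subset R$, put $V_I=\iota(I)$. This is a subspace of $V$ of dimension $\dim_kI$. The pairing $\tau(rr')$ is nondegenerate because $\iota$ is injective. Hence $V_I$ is obtained by applying to $\vartheta$ all linear forms on $R$ that vanish on the annihilator of $I$, and so it does not depend on the choices made. Outside characteristic $2$, the space $V_I$ has as a basis the sections $\theta_\mu(2t)=\theta(2t+\mu)$, for $\mu$ not in the zero set of $I$.

For a closed subscheme $Z\subset A$, let $I(Z)$ be the smallest ideal $I\subset R$ such that $\theta(a+\mu)$ vanishes on $Z\times\Spec(R/I)$. We call $V_{I(Z)}$ the $4\Theta$ system {\em edited along $Z$}.

Put $Z'=2^{-1}(Z)$. Since $Z'\to Z$ is faithfully flat, $I(Z)$ is generated by the span in $R$ of
$$\vartheta|_{Z'}\in H^0(Z',\LL^4)\otimes R.$$
In particular $I(A)=R$.

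Let $Z_1$ be the first-order neighborhood of the origin. Then $I(Z_1)$ is the ideal of $M\cap\Sing\Theta$, where $\Sing\Theta$ is defined locally by $h$ and the $\partial h$ with $\partial\in T$. We call
$$E=V_{I(Z_1)}$$
{\em the} edited $4\Theta$ system. Outside characteristic $2$ it is spanned by the $\theta_\mu(2t)$ with $\mu\in M_{\leq1}$.

\subsection{The generating function}

\subsubsection{Definition}
Put
$$F(t;u,a,b)=\theta(t+u)\,\theta(t-u+a)\,\theta(t+u-a-b)\,\theta(t-u+b).$$
This is a section of $\LL^4\boxtimes\mathcal Q$ on $A\times A^3$, for some line bundle $\mathcal Q$. The generating function of \cite[\S3.2]{A04} is the case in which $A$ is a Jacobian and $a,b$ are differences of points of the curve.

\begin{Proposition}\label{Proposition:Span}
Let $Y,Z\subset A$ be nonempty closed subschemes. The span in $V$ of the restriction of $F$ to $A\times(A\times Y\times Z)$ is $V_{I(Y)I(Z)}$. This linear system has no base points. (For $Y$ a point and $Z=A$, outside characteristic $2$, this is essentially the description in \cite{Kempf88} of the multiplication map for translates of $2\Theta$.)
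\end{Proposition}
\proof We have $F(t;u+a+b,2a,2b)=\Pi(t,u,a,b)$, and this substitution is a faithfully flat map $A\times Y'\times Z'\to A\times Y\times Z$. By Proposition~\ref{Proposition:Riemann}, the span in question is therefore the image under $\iota$ of the span in $R$ of $\vartheta(u)\vartheta(a)\vartheta(b)$ on $A\times Y'\times Z'$. The three variables are independent, so the latter span is the product of the spans of the three factors. The first factor has span $R$, and the spans of the other two generate $I(Y)$ and $I(Z)$. This proves the first claim. The second holds because $F(t;u,a,b)$ is not identically zero in $u$ for any $t,a,b\in A(k)$. \qed

\section{The edited $4\Theta$-embedding of an abelian variety}\label{section:Embedding}

\subsection{The criterion}

\begin{Theorem}\label{Theorem:Main}
Let $(A,\Theta)$ be a principally polarized abelian variety over an algebraically closed field, with indecomposable factors $A_i$. Let $Z\subset A$ be a nonempty closed subscheme. The system $V_{I(Z)}$ has no base points, and the following are equivalent:
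\begin{enumerate}
\item $V_{I(Z)}$ embeds $A$ into projective space.
\item None of the projections $Z\to A_i$ factors through a reduced point $c\in A_i(k)$ with $2c=0$.
\end{enumerate}
In particular, the edited $4\Theta$ system $E$ embeds $A$.
\end{Theorem}

The last assertion follows from the equivalence, since $Z_1\to A_i$ is nonzero on tangent spaces. We prove the equivalence in \S\ref{subsection:Separation}.

\subsubsection{Remark}
Suppose that the characteristic is not $2$. Taking $Z=\{0\}$ shows that $M_{\leq0}$ never gives an embedding. Now let $(A,\Theta)$ be indecomposable, and take for $Z$ the subscheme of length two defined by a nonzero $\partial\in T$. Then $A$ is embedded by the $\theta_\mu(2t)$ for which
$$\theta_\mu(0)\neq0\quad\mbox{or}\quad\partial\theta_\mu(0)\neq0.$$
For $g\geq2$ one can choose $\partial$ so that this is a proper subsystem of $E$.

\subsection{Separation of points and tangent vectors}\label{subsection:Separation}

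\subsubsection{Test pairs}
A {\em test pair} is a pair $t\neq t'$ in $A(S)$ of one of two kinds. Either $S=\Spec k$, or $S=\Spec k[\epsilon]/(\epsilon^2)$ with $t'$ constant and $t=t'+\epsilon\partial$. A morphism $f$ from $A$ to projective space is a closed immersion if and only if $f(t)\neq f(t')$ for every test pair.

The next lemma adapts the classical argument for the Kummer map, cf.\ \cite[\S4.8]{BL}.

\begin{Lemma}\label{Lemma:Separation}
Suppose that $\Theta$ is a prime divisor, and let $t,t'$ be a test pair. Let $\Sigma\subset A$ be the closed subscheme whose $S'$-valued points are the $a$ such that
\begin{equation}\label{equation:Divisors}
\Theta_t+\Theta_{-t-a}=\Theta_{t'}+\Theta_{-t'-a}
\end{equation}
on $A\times S\times S'$. Then $\Sigma$ is contained in a reduced point.
\end{Lemma}
\proof We show that $\Sigma$ has at most one $k$-point and no nonzero tangent vector. Since $\Theta$ is integral, \eqref{equation:NoField} applies as soon as $\partial h$ vanishes on a nonempty open subset of $\Theta$.

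Let the pair be of the first kind. A $k$-point $a$ of $\Sigma$ satisfies $\Theta_t=\Theta_{-t'-a}$, so $a=-t-t'$. For a tangent vector $a=-t-t'+\delta\partial'$, with $\delta^2=0$, equation \eqref{equation:Divisors} reads
$$\Theta_t+\Theta_{t'-\delta\partial'}=\Theta_{t'}+\Theta_{t-\delta\partial'}.$$
Away from $\Theta_{t'}$ this says that $\Theta_t=\Theta_{t-\delta\partial'}$. Hence $\partial'=0$.

Now let the pair be of the second kind. If a $k$-point $a$ of $\Sigma$ were different from $-2t'$, then away from $\Theta_{-t'-a}$ we would have $\Theta_{t'+\epsilon\partial}=\Theta_{t'}$, which forces $\partial=0$. So $a=-2t'$. For a tangent vector $a=-2t'+\delta\partial'$, equation \eqref{equation:Divisors} becomes, after a translation,
$$\Theta_{\epsilon\partial}+\Theta_{-\epsilon\partial-\delta\partial'}=\Theta+\Theta_{-\delta\partial'}.$$
Therefore $h$ divides
$$(h+\epsilon\,\partial h)(h-\epsilon\,\partial h-\delta\,\partial'h+\epsilon\delta\,\partial\partial'h).$$
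Modulo $h$ this product is $-\epsilon\delta\,\partial h\,\partial'h$. Since $\Theta$ is integral and $\partial\neq0$, we get $\partial'=0$. \qed

\subsubsection{Completion of the proof of Theorem~\ref{Theorem:Main}}
Let $a$ range over $Z$ and $b$ over $A$. By Proposition~\ref{Proposition:Span}, the system $V_{I(Z)}$ has no base points and is the span of $F$. With $w=u-b$ as a new variable,
$$F=\theta(t+u)\,\theta(t-u+a)\cdot\theta(t+w-a)\,\theta(t-w).$$
Let $f$ be the morphism defined by $V_{I(Z)}$. For a test pair, $f(t)=f(t')$ means that $F(t;\cdot)$ and $F(t';\cdot)$ differ by a unit of $\OO(S)$.

Suppose that this happens, and let $a$ be a point of $Z$ with values in an Artin local scheme. Giving $w$ a general value in $A(k)$ and taking divisors in $u$ yields \eqref{equation:Divisors}. Doing the same with $u$ and $w$ exchanged, and applying $-1$, yields \eqref{equation:Divisors} with $-a$ in place of $a$.

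Choose $i$ so that the components $t_i$ and $t_i'$ differ. Restrict both equations to a general translate of $A_i$. We obtain the same equations for $(A_i,\Theta_i)$ and the components of $t$, $t'$ and $\pm a$. Thus the projection $Z\to A_i$ and its negative both factor through the scheme $\Sigma$ attached to $t_i,t_i'$. By Lemma~\ref{Lemma:Separation} the projection factors through a reduced point $c$ with $c=-c$. This proves that (2) implies (1).

Conversely, suppose that $Z\to A_i$ factors through a point $c$ with $2c=0$. The section $F$ is the product of the corresponding sections for the factors of $A$. The $i$-th of these has divisor $(\Theta_i)_{t_i}+(\Theta_i)_{-t_i-c}$ in $u_i$ and divisor $(\Theta_i)_{t_i-c}+(\Theta_i)_{-t_i}$ in $w_i$. Both divisors are unchanged when $t_i$ is replaced by $-t_i-c$. So $f$ is not injective. \qed

\medskip
In characteristic $2$ we also need the following variant.

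\begin{Proposition}\label{Proposition:Square}
Suppose that $\Theta$ is a prime divisor. If $a\in A(k)$ and $2a\neq0$, then $V_{I(\{a\})^2}$ embeds $A$.
\end{Proposition}
\proof By Proposition~\ref{Proposition:Span} the system is the span of $F(t;u,a,a)$, whose divisor in $u$ is
$$\Theta_t+\Theta_{t-2a}+2\Theta_{-t-a}.$$
For $t\in A(k)$ we have $\Theta_t\neq\Theta_{t-2a}$. So $\Theta_{-t-a}$ is the only multiple component, and the divisor determines $t$. Moreover, at least one of $\Theta_t$ and $\Theta_{t-2a}$ has multiplicity one. If the divisor is unchanged when $t$ is replaced by $t+\epsilon\partial$, then looking near a general point of that component gives $\partial=0$ by \eqref{equation:NoField}. \qed

\subsection{The linear system of the abeliant}

\subsubsection{Identifications}\label{subsubsection:Jacobian}
Let $X$, $n$ and $\EE$ be as in the introduction, and let $A$ be the Jacobian of $X$. Choose a square root $\kappa$ of the canonical bundle, and take
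$$\Theta=\{t\mid h^0(\kappa\otimes t)>0\}.$$
This is a symmetric prime divisor. The cohomology of a family of line bundles of degree $g-1$ is computed locally by a square matrix. Its determinant defines the pull-back of $\Theta$. Its minors of size one less define the pull-back of the Brill--Noether scheme $W^1_{g-1}$, and their ideal does not depend on the choice of matrix.

Let $I\subset R$ be the ideal of the pull-back of $W^1_{g-1}$ under $\mu\mapsto\kappa\otimes\mu$. Let $Z=X-X\subset A$, with its reduced structure.

\begin{Theorem}\label{Theorem:Abeliant}
In every characteristic, the map $\TT\mapsto\abel(\TT)$ is the morphism defined by $V_{I^2}$, followed by a linear embedding. It is a closed immersion. Outside characteristic $2$ we have $V_{I^2}=E$.
\end{Theorem}

\begin{Lemma}\label{Lemma:Fitting}
We have $I(Z)=I$.
\end{Lemma}
\proof Since $Z$ is reduced, $I(Z)$ is the sum of the ideals $I(\{P-Q\})$ over all pairs of distinct points $P,Q\in X$. Let $\MM$ be the family $\kappa\otimes\mu$ on $X\times M$. Let $G$ be a reduced divisor on $X$ of degree $d\geq g+1$. Then $H=H^0(\MM(G))$ is a free $R$-module of rank $d$. Each point $P\in X$ gives an evaluation form $\ev_P\in H^*$, defined up to a unit.

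The matrix with rows $\ev_P$, for $P\in G$, computes the cohomology of $\MM$. So its minors of size $d-1$ generate $I$. For $P\in G$ and $Q\notin G$, replacing the row $\ev_P$ by $\ev_Q$ gives a matrix that computes the cohomology of $\MM(P-Q)$. Its determinant generates $I(\{P-Q\})$, and it lies in $I$ by expansion along the new row. Every pair $P\neq Q$ occurs for some $G$, so $I(Z)\subset I$.

Conversely, the $\ev_Q$ with $Q\notin G$ generate $H^*$ by Nakayama's lemma. Hence the determinants just considered generate all the minors of size $d-1$. \qed

\subsubsection{Completion of the proof of Theorem~\ref{Theorem:Abeliant}}
The calculation below is an algebraic version of that in \cite[\S3.4]{A04}. Let $\UU$ be a Poincar\'e bundle on $A\times X$. The direct images of $\UU^{\mp1}\otimes\EE$ on $A$ are locally free of rank $n$, and we take $\uu$ and $\vv$ to be local bases of them.

Consider $\det(\vv(P_\ell))_{\ell=1}^n$ on $A\times X^n$. Evaluation at the points $P_\ell$ factors through restriction to the divisor $\sum P_\ell$. The restriction map computes the cohomology of $\UU\otimes\EE(-\sum P_\ell)$, and the remaining map has a Vandermonde determinant. So the divisor of $\det(\vv(P_\ell))$ is the sum of the diagonals $P_\ell=P_{\ell'}$ and of the divisor of
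$$\theta\big(t+[\EE\otimes\kappa^{-1}(-\textstyle\sum P_\ell)]\big).$$
The same holds for $\uu$, with $-t$ in place of $t$.

Define $\rho_{ij}:X^{n+2}\to A\times Z\times Z$ by
$$u=\Big[\EE\otimes\kappa^{-1}\Big(-\sum_{\ell\neq0,i}P_\ell\Big)\Big],\qquad a=P_0-P_{n+1},\qquad b=P_i-P_j.$$
By the symmetry of $\Theta$, the four determinants in $\abel_{ij}$ contribute, in order, the four factors of $F(t;u,a,b)$. Thus on $A\times X^{n+2}$ we have
$$\mathrm{div}(\abel_{ij})=\mathrm{div}\big((1\times\rho_{ij})^*F\big)+A\times\Delta_{ij},$$
where $\Delta_{ij}$ is a sum of diagonals.

Each $P_\ell$ occurs as often in the $\uu$-determinants as in the $\vv$-determinants, so the pull-backs of $\UU$ cancel. Hence $\abel_{ij}$ is a section of a line bundle $\NN\boxtimes\mathcal B_{ij}$, with $\NN$ independent of $i$ and $j$. The equality of divisors gives $\NN\cong\LL^4$, and we fix one such isomorphism. The equality then shows that $\abel_{ij}$ is the product of $(1\times\rho_{ij})^*F$ and a nonzero section on $X^{n+2}$. So these two sections have the same span in $V$.

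For $i\neq j$ the map $\rho_{ij}$ is surjective, because the $n-2\geq g$ points not involved in $a$ and $b$ make $u$ arbitrary. Both $X^{n+2}$ and $A\times Z\times Z$ are reduced. By Proposition~\ref{Proposition:Span} and Lemma~\ref{Lemma:Fitting}, the span of the whole matrix $\abel$ is therefore $V_{I^2}$.

Choose $a\in Z(k)$ with $2a\neq0$. Then $V_{I^2}$ contains $V_{I(\{a\})^2}$, so it embeds $A$ by Proposition~\ref{Proposition:Square}.

Finally, outside characteristic $2$ the ring $R$ is a product of fields, so $I^2=I$. The multiplicity of $\Theta$ at $\mu$ is $h^0(\kappa\otimes\mu)$, by Riemann's singularity theorem \cite{Kempf73}. Hence $I=I(Z_1)$. \qed

\subsubsection{Example}
Let $X$ be hyperelliptic of genus $3$ in characteristic $2$, and let $\kappa$ be the $g^1_2$. The origin is the only point at which $h^0\geq2$. The map $\mathrm{Sym}^2H^0(\kappa)\to H^0(\kappa^2)$ is bijective. So near the origin the cohomology is computed by a matrix with linear part $\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$, where $x,y,z$ are local coordinates.

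It follows that $I$ is the maximal ideal of the origin, and that $\Sing\Theta$ has ideal $(x,z)+(x,y,z)^2$. Since $M$ contains $Z_1$, the ideals $I^2$ and $I(Z_1)$ have colengths $4$ and $2$. Thus $\dim V_{I^2}=60$, whereas $\dim E=62$. So the description of the abeliant in \cite{A04} does not carry over unchanged to characteristic $2$.

\section{The size of the edited system}\label{section:Size}

\subsection{The bound}

\subsubsection{The setting}
In this section $k$ has characteristic $0$, and by the Lefschetz principle we take $k=\CC$. We no longer require $\Theta$ to be symmetric. Fix $q\geq2$ and put
$$m=q^2-1,\qquad e_0=\#(A[q]\setminus\Theta),\qquad e_1=\#(A[q]\setminus\Sing\Theta).$$
We write $\equiv$ for algebraic equivalence.

\begin{Theorem}\label{Theorem:Count}
We have
$$e_1\geq m^g+gm^{g-1}.$$
For $g\geq2$, equality holds if and only if $(A,\Theta)$ is a product of elliptic curves $(A_i,\Theta_i)$ in which every $\Theta_i$ is a $q$-torsion point.
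\end{Theorem}

For $g=1$ equality always holds. Taking $q=2$ and $\Theta$ symmetric gives the following.

\begin{Corollary}
In characteristic $0$ we have $\dim E\geq3^g+g3^{g-1}$, with equality if and only if $(A,\Theta)$ is a polarized product of elliptic curves.
\end{Corollary}

\begin{Lemma}\label{Lemma:Interpolation}
Let $\MM$ range over the line bundles with $\MM\equiv q^2\Theta$.
\begin{enumerate}
\item For general $\MM$, the map $H^0(\MM)\to H^0(\MM|_{A[q]})$ is bijective.
\item If $\Theta$ is irreducible and $S\subsetneq A[q]$, then $H^0(\MM)\to H^0(\MM|_S)$ is surjective for $\MM$ outside a subset of codimension at least $2$.
\end{enumerate}
\end{Lemma}
\proof Write $\MM=q^*\OO(\Theta_x)$. The sections $\theta(qz+x+\eta)$, for $\eta\in A[q]$, form a basis of $H^0(\MM)$. They are eigenvectors for $A[q]$ with distinct characters $\chi_\eta$. On $A[q]$ they restrict to nonzero multiples of the functions $\theta(x+\eta)\chi_\eta$. This proves (1).

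If $\Theta$ is irreducible, then for $x$ outside a subset of codimension at least $2$, at most one $\theta(x+\eta)$ vanishes. The image of $H^0(\MM)$ then contains the hyperplane orthogonal to one character. A character vanishes nowhere, so every function on a proper subset $S$ extends to an element of that hyperplane. \qed

\subsubsection{Reduction to a rank}\label{subsubsection:Rank}
Let $D$ be a reduced divisor on $A$ with local equations $h$, and let $L$ be a line bundle. Define
$$\gamma_{D,L}:H^0(L)\otimes T\to H^0(D,L(D)|_D),\qquad s\otimes\partial\mapsto s\,\partial h.$$
The kernel is the space of $L$-valued vector fields tangent to $D$. Let $r$ be the largest rank of $\gamma_{\Theta,L}$ for $L\equiv m\Theta$. It is attained for general $L$, and it is the same for all translates of $\Theta$.

For general $L\equiv m\Theta$, use the exact sequence
$$0\to H^0(L)\xrightarrow{\ \theta\ }H^0(L(\Theta))\to H^0(L(\Theta)|_\Theta)\to0$$
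to define $W_L\subset H^0(L(\Theta))$ as the preimage of the image of $\gamma_{\Theta,L}$. Then $W_L$ has dimension $m^g+r$, and its elements vanish on $\Sing\Theta$. The subspace $\theta H^0(L)$ has dimension $m^g$, and its elements vanish on $\Theta$. By Lemma~\ref{Lemma:Interpolation}(1),
\begin{equation}\label{equation:Counts}
e_0\geq m^g,\qquad e_1\geq m^g+r.
\end{equation}
The first inequality is the bound of \cite{PS} and \cite{Pareschi}. To prove the inequality of Theorem~\ref{Theorem:Count}, it remains to show that $r\geq gm^{g-1}$.

\subsection{Vector fields tangent to several translates}

\begin{Proposition}\label{Proposition:Vanishing}
Let $D$ be a reduced divisor such that $(A,D)$ is log canonical. Then $\gamma_{D,L}$ is injective for general $L\equiv D$. (This is a generic vanishing statement in the spirit of \cite{GL} and \cite{PoSch}. We give a direct proof.)
\end{Proposition}
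\proof Write $A=\CC^g/\Lambda$ and $L=\OO(D)\otimes\alpha$ with $\alpha\in\mathrm{Pic}^0A$. Contracting an element of the kernel with $dz_1\wedge\dots\wedge dz_g$ gives an $\alpha$-valued meromorphic $(g-1)$-form $\omega$. It is regular off $D$. The tangency condition says that it has logarithmic poles at the smooth points of $D$.

Let $\pi:\tilde A\to A$ be a log resolution that is an isomorphism outside $\Sing D$, and put $\tilde D=\pi^{-1}(D)_{\rm red}$. Since $(A,D)$ is log canonical with non-klt locus $D$, the sheaves $\pi_*\Omega^p_{\tilde A}(\log\tilde D)$ are reflexive \cite[Thm.~1.5]{GKKP}. Hence $\pi^*\omega$ is a global section of $\Omega^{g-1}_{\tilde A}(\log\tilde D)\otimes\pi^*\alpha$.

For $\xi\in\CC^g$, let $\alpha_\xi$ be the line bundle whose sections are the functions satisfying
$$f(z+\lambda)=e^{\xi\cdot\bar\lambda}f(z)\qquad(\lambda\in\Lambda).$$
These bundles form a holomorphic family that covers $\mathrm{Pic}^0A$. Suppose that the proposition is false. Then on some open ball of values of $\xi$ the kernels form a nonzero holomorphic vector bundle. So we can choose nonzero forms $\omega_\xi$ as above, depending holomorphically on $\xi$.

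The form $e^{-\bar\xi\cdot z}\omega_\xi$ transforms under $\Lambda$ by the unitary character $e^{\xi\cdot\bar\lambda-\bar\xi\cdot\lambda}$. For a dense set of $\xi$ this character has finite order. The form is then a global logarithmic form on a finite \'etale cover of $(\tilde A,\tilde D)$. Global logarithmic forms on a smooth projective variety, with poles along a normal crossing divisor, are closed \cite[Cor.~3.2.14]{Deligne}. Hence
$$d\omega_\xi=\sum_j\bar\xi_j\,dz_j\wedge\omega_\xi,$$
where $d$ acts on $z$ only. By continuity this holds for all $\xi$ in the ball. Applying $\partial/\partial\bar\xi_j$ gives $dz_j\wedge\omega_\xi=0$ for every $j$. As $\omega_\xi$ has degree $g-1$, it follows that $\omega_\xi=0$, a contradiction. \qed

\begin{Proposition}\label{Proposition:Rank}
We have $r\geq gm^{g-1}$.
\end{Proposition}
\proof Every complex principally polarized abelian variety, with its theta divisor, is a log canonical pair \cite[Thm.~17.13]{Kollar}. Apply this to the product $(A,\Theta)^m$. By generic smoothness on a log resolution, the restriction of this pair to a general translate of the diagonal is again log canonical. In other words, for general $x_1,\dots,x_m$ the divisor
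$$D=\Theta_{x_1}+\dots+\Theta_{x_m}$$
is reduced and $(A,D)$ is log canonical.

A vector field is tangent to $D$ if and only if it is tangent to every $\Theta_{x_i}$. By Proposition~\ref{Proposition:Vanishing}, for general $L\equiv m\Theta$ the kernels of the $m$ maps $\gamma_{\Theta_{x_i},L}$ therefore have zero intersection. Each kernel has codimension at most $r$ in $H^0(L)\otimes T$, and this space has dimension $gm^g$. Hence $mr\geq gm^g$. \qed

\subsection{The case of equality}

\begin{Lemma}\label{Lemma:Strict}
If $\Theta$ is irreducible and $g\geq2$, then $e_1>m^g+gm^{g-1}$.
\end{Lemma}
\proof Suppose that equality holds. Then $r=gm^{g-1}$ by \eqref{equation:Counts} and Proposition~\ref{Proposition:Rank}. We derive two constraints on $g$ and $m$.

An irreducible theta divisor is normal \cite[Thm.~1]{EL}. So for general $\partial_1,\partial_2\in T$, the zero divisors of $\partial_1\theta$ and $\partial_2\theta$ on $\Theta$ have no common component. Since $\Theta$ is Cohen--Macaulay, the Koszul complex
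$$0\to L(-\Theta)|_\Theta\to(L|_\Theta)^{\oplus2}\to L(\Theta)|_\Theta$$
is exact. Here $L\equiv m\Theta$ and $m\geq3$. So all sections of $L|_\Theta$ extend to $A$, and
$$h^0(L|_\Theta)=m^g-(m-1)^g,\qquad h^0(L(-\Theta)|_\Theta)=(m-1)^g-(m-2)^g.$$
Therefore
\begin{equation}\label{equation:Koszul}
r\geq2m^g-3(m-1)^g+(m-2)^g.
\end{equation}
Truncating the binomial expansions of $(m-1)^g$ and $(m-2)^g$ after three and four terms gives an upper and a lower bound, respectively. Hence
$$r\geq gm^{g-1}+\binom g2m^{g-2}-8\binom g3m^{g-3}.$$
Our first constraint is thus $m\leq8(g-2)/3$. In particular $g\geq4$.

For the second constraint we let $L$ vary and compare first Chern classes, as is done for other maps in \cite{PS} and \cite{Pareschi}. On $\mathrm{Pic}^0A\cong A$, put $\deg\FF=c_1(\FF)\cdot\Theta^{g-1}/g!$. Let $\FF_j$ be the Fourier--Mukai transform of $\OO(j\Theta)$, whose fibers are the spaces $H^0(\OO(j\Theta)\otimes\alpha)$. Its pull-back under multiplication by $j$ is $\OO(-j\Theta)^{\oplus j^g}$ \cite[Prop.~3.11]{Mukai}. So $\FF_j$ is semistable of rank $j^g$ and slope $-1/j$.

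The maps $\gamma_{\Theta,L}$ are the fibers of a map of vector bundles
$$\FF_m\otimes T\to\FF_{m+1}/\FF_m.$$
Let $\WW\subset\FF_{m+1}$ be the preimage of its image. Then $\WW$ has rank $m^g+r=e_1$, and it is an extension of a quotient of $\FF_m\otimes T$ by $\FF_m$. By semistability,
$$\deg\WW\geq-e_1/m.$$

Let $\mathcal K$ be the kernel of the evaluation map from $\FF_{m+1}$ at the points of $S=A[q]\cap\Sing\Theta$. The target of this map is a sum of numerically trivial line bundles. By Lemma~\ref{Lemma:Interpolation}(2), the map is surjective outside codimension $2$. So $\mathcal K$ has rank $e_1$ and degree $-(m+1)^{g-1}$. As $\WW$ is a subsheaf of $\mathcal K$ of the same rank, $\deg\WW\leq\deg\mathcal K$. Thus $e_1\geq m(m+1)^{g-1}$, that is,
$$1+\frac gm\geq\Big(1+\frac1m\Big)^{g-1}>1+\frac{g-1}m+\binom{g-1}2\frac1{m^2}.$$
Our second constraint is therefore $m>\binom{g-1}2$.

The two constraints force $4\leq g\leq6$. Since $m=q^2-1$, the only possibility is $(g,m)=(5,8)$. In that case \eqref{equation:Koszul} gives $r\geq22891$, whereas $gm^{g-1}=20480$. \qed

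\subsubsection{Completion of the proof of Theorem~\ref{Theorem:Count}}
The inequality follows from \eqref{equation:Counts} and Proposition~\ref{Proposition:Rank}. To analyze equality, let $(A_i,\Theta_i)$ be the indecomposable factors, of dimensions $g_i$. Put
$$x_i=\frac{e_0(A_i,\Theta_i)}{m^{g_i}}\geq1,\qquad y_i=\frac{e_1(A_i,\Theta_i)-e_0(A_i,\Theta_i)}{m^{g_i}}\geq0.$$
A point lies outside $\Sing\Theta$ exactly when at most one of its components lies on the corresponding $\Theta_i$, and that component is a smooth point. Hence
$$\frac{e_1}{m^g}=\prod_ix_i+\sum_iy_i\prod_{j\neq i}x_j\geq1+\sum_i(x_i+y_i-1)\geq1+\sum_i\frac{g_i}m.$$
By Lemma~\ref{Lemma:Strict}, the last inequality is strict unless every $g_i$ equals $1$.

If every $g_i$ equals $1$, and exactly $j$ of the points $\Theta_i$ are $q$-torsion, then
$$e_1=(m+1)^{g-j}(m^j+jm^{j-1}).$$
This takes the same value for $j=0$ and $j=1$, and it is strictly decreasing for $j\geq1$. So for $g\geq2$ it equals $m^g+gm^{g-1}$ exactly when $j=g$. \qed

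\subsubsection{Remark}
The proof of Proposition~\ref{Proposition:Vanishing} uses Hodge theory, and we do not know whether the bound on $\dim E$ holds in positive characteristic. Products of elliptic curves also suggest the bound
$$\#M_{\leq\ell}\geq\sum_{j\leq\ell}\binom gj3^{g-j}$$
for every $\ell$. Our method does not give this for $\ell\geq2$.

\end{document}
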